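\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hu}{\widehat u}
\newcommand{\KL}[2]{\mathrm{KL}(#1\|#2)}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Exponential Convergence to the Schr\"odinger Bridge]{Exponential Convergence to the Schr\"odinger Bridge: A Spectral Criterion, and Jump Diffusions with Regime Switching}
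\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fortet--Sinkhorn algorithm computes a Schr\"odinger bridge by fitting the two endpoint distributions in turn. We show that, on arbitrary state spaces, its exponential convergence is decided by one number: the spectral gap $\lambda=1-\varrho^2$, where $\varrho$ is the maximal correlation between the endpoints of the bridge. If the initial error in the potentials has an exponential moment of order $\delta\le1$, then an explicit functional that controls the KL error contracts by the factor $1-\delta\lambda/4$ in every sweep, starting with the first. Conversely, if the bridge is irreducible and $\lambda=0$, then exponential convergence fails for some bounded initial error. The exponent $\delta\lambda$ is optimal up to a universal constant.

We then prove that the gap is positive for large classes of regime-switching jump diffusions, with target distributions of unbounded support and with forbidden regime transitions. For these classes, convergence is exponential exactly when a finite linear system for the regime masses has a positive solution. For Brownian motion at any noise level, it suffices that one target satisfy a logarithmic Sobolev inequality and that the other be sub-Gaussian.
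\end{abstract}

\keywords{Schr\"odinger bridge, Sinkhorn algorithm, maximal correlation, spectral gap, regime-switching jump diffusion, unbalanced Schr\"odinger bridge}
\subjclass[2020]{49Q22, 60J25, 60J76, 65K10, 94A17}
\maketitle

\section{Introduction}

This paper is about the speed at which the Schr\"odinger bridge problem (SBP) can be solved by the Fortet--Sinkhorn algorithm. Zlotchevski and Chen \cite{ZC} formulated the SBP for jump diffusions with regime switching. They proved that the algorithm converges when the targets have compact supports on which the transition density is continuous and positive. Eichinger, Kazeykina, Ren and Wang \cite{EKRW} obtained an exponential rate in KL divergence, again for compact supports and positive densities. Without compactness, only sufficient conditions for exponential convergence were available, even for Brownian motion. We give a condition that is necessary and sufficient, and we show that it also determines the rate.

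\subsection{Set-up of the problem}

Let $\cS$ be a finite set of regimes. As in \cite{ZC}, let $\bR$ be the law of a Markov process $(X_t,\Lambda_t)_{0\le t\le T}$ on $\R^d\times\cS$ with generator
\begin{equation}\label{eq:gen}
\begin{aligned}
Lf(x,i)={}&b\cdot\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2f)
+\int\big(f(x+\gamma,i)-f(x,i)-\mathbf 1_{|z|\le1}\gamma\cdot\nabla f\big)\nu(dz)\\
&+\sum_{j\ne i}Q_{ij}(t,x)\big(f(\psi_{ij}(t,x),j)-f(x,i)\big).
\end{aligned}
\end{equation}
Here $b,\sigma$ depend on $(t,x,i)$, the jump size $\gamma$ depends on $(t,x,i,z)$, and $\nu$ is a L\'evy measure. The SBP asks for the path measure $\widehat\bP$ that minimizes $\KL{\cdot}{\bR}$ subject to having the \emph{target distributions} $\rho_0$ and $\rho_T$ at times $0$ and $T$.

The minimizer has the same conditional laws given the endpoints as $\bR$, so only the joint law of the endpoints has to be found \cite{Leo}. Suppose that $\bR$ has a transition density $p(\bx,\by)=p_{ij}(x,y)$ from $\bx=(x,i)$ at time $0$ to $\by=(y,j)$ at time $T$. One then looks for a coupling of $\rho_0$ and $\rho_T$ obtained by rescaling
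\begin{equation}\label{eq:K}
K(d\bx,d\by)=p(\bx,\by)\,\rho_0(d\bx)\,\rho_T(d\by).
\end{equation}

Our general theory uses none of this structure. Until Section \ref{sec:density}, $\rho_0$ and $\rho_T$ are probability measures on two arbitrary measurable spaces, and $K$ is any $\sigma$-finite measure on the product. We write $Z_0,Z_1$ for the two coordinates, and set $Z_n=Z_0$ for even $n$ and $Z_n=Z_1$ for odd $n$.

\begin{dfn}
Let $u_0$ be a real measurable function of $Z_0$, the \emph{starting function}. The \emph{Fortet--Sinkhorn algorithm} defines $u_{n+1}$ as the function of $Z_{n+1}$ for which
\[
\pi_n:=e^{u_n+u_{n+1}}K
\]
gives $Z_{n+1}$ its target distribution. Two consecutive steps form a \emph{sweep}.
\end{dfn}

For \eqref{eq:K} this reads $e^{-u_1}=\int p\,e^{u_0}d\rho_0$, $e^{-u_2}=\int p\,e^{u_1}d\rho_T$, and so on, which is the iteration of \cite[Section 3.3]{ZC}. We assume that the Schr\"odinger system has a solution. In Section \ref{sec:density} this will be proved rather than assumed.

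\medskip
\noindent\textbf{Assumption (S).} There are real measurable functions $\hu_0$ of $Z_0$ and $\hu_1$ of $Z_1$ such that $\hpi:=e^{\hu_0+\hu_1}K$ has marginals $\rho_0$ and $\rho_T$.
\medskip

Attaching the bridges of $\bR$ to $\hpi$ and to $\pi_n$ gives path measures $\widehat\bP$ and $\bP_n$ with $\KL{\widehat\bP}{\bP_n}=\KL{\hpi}{\pi_n}$. Our estimates therefore hold on path space too.

\subsection{The Spectral Gap of the Bridge}

Write $\E$ for expectation under $\hpi$, and $\E_n:=\E[\,\cdot\mid Z_n]$.

\begin{dfn}
The \emph{gap} $\lambda=\lambda(\hpi)$ is the largest number in $[0,1]$ such that
\begin{equation}\label{eq:gap}
\E(h-\E_1h)^2\ge\lambda\Var h\quad\text{for every square-integrable function $h$ of $Z_0$}.
\end{equation}
\end{dfn}

Equivalently, $\lambda=1-\varrho^2$, where $\varrho$ is the maximal correlation of $Z_0$ and $Z_1$ \cite{Ren}. In particular, \eqref{eq:gap} also holds with the two coordinates exchanged. A positive gap implies the following irreducibility property.

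\medskip
\noindent\textbf{Assumption (I).} If a function of $Z_0$ equals a function of $Z_1$ $\hpi$-a.s., then it is a.s.\ constant.
\medskip

Extend $\hu_n$ periodically in $n$, and let $w_n:=\hu_n-u_n$ be the error at step $n$. For $\delta\in(0,1]$, put
\begin{equation}\label{eq:W}
M_n:=\E e^{\delta w_n},\qquad W_n:=M_nM_{n+1}.
\end{equation}
We call $u_0$ \emph{$\delta$-admissible} if $W_0<\infty$, and \emph{admissible} if this holds for some $\delta\in(0,1]$. A starting function with bounded $w_0$ is $1$-admissible.

\subsection{Main Results}

\subsection*{The global rate}
In \textbf{Theorem \ref{thm:main}} we prove that every $\delta$-admissible starting function satisfies
\[
W_{n+2}-1\le\Big(1-\frac{\delta\lambda}4\Big)(W_n-1),\qquad
\KL{\hpi}{\pi_n}\le\frac1\delta\log W_n\qquad(n\ge0).
\]
The number $1-\lambda$ is the norm, modulo constants, of the derivative of a sweep at the solution. So this local quantity controls the nonlinear iteration globally. No boundedness, positivity, smoothness or convexity is assumed, and nothing has to be checked along the iterates.

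\subsection*{Necessity of the gap}
Under (I), \textbf{Theorem \ref{thm:converse}} gives the converse. The algorithm converges exponentially from every admissible starting function if and only if $\lambda>0$. Moreover, the worst-case rate per step over initial errors with $\|w_0\|_\infty\le1$ lies between $(1-\lambda)^2$ and $(1-\lambda/4)^{1/2}$.

\subsection*{Regime-switching jump diffusions}
\textbf{Theorem \ref{thm:RS}} treats targets with unbounded support, and allows some regime transitions to be impossible. With stable-like jumps, it suffices that $\rho_0$ satisfy a Poincar\'e inequality in each regime and that $\rho_T$ have a moment of some positive order. With non-degenerate Brownian noise, coefficients independent of position and an arbitrary L\'evy measure, it suffices that $\rho_0$ satisfy a logarithmic Sobolev inequality in each regime and that $\rho_T$ be sub-Gaussian. In both cases, convergence is exponential exactly when the regime masses are strictly feasible. \textbf{Corollary \ref{cor:BM}} gives an explicit rate for Brownian motion.

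\subsection*{The unbalanced SBP}
Section \ref{sec:killing} considers particles that may be killed. An exactly solvable model shows that the exponent $\delta\lambda$ is optimal up to a constant factor, and that the exponential moment cannot be dropped.

\subsection{Motivation, Background and Assumptions}

For bounded costs $c=-\log p$, exponential convergence of Fortet's and Sinkhorn's iteration follows from contraction in Hilbert's metric \cite{FL,CGP16}. The resulting rate deteriorates exponentially with the size of the cost. Polynomial dependence was obtained in \cite{CDV} for semiconcave bounded costs and a marginal with a suitable density.

For unbounded costs with an exponential moment, Ghosal and Nutz \cite{GN} proved the rate $O(1/n)$. Exponential rates are known under weak log-concavity at large noise \cite{CDG}, for light tails \cite{Eck}, under drift and minorization conditions \cite{ADM}, and under a Talagrand inequality combined with semiconcavity of the iterated potentials \cite{CCGT}. These are all sufficient conditions, and their proofs control the whole sequence of iterates.

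The closest earlier work concerns the role of $\lambda$ itself. For matrices, it is classical that $\varrho^2$ is the asymptotic rate per sweep \cite{Sou,Kni,QGGU}, and a nonasymptotic local version is given in \cite{GQYU}. The global rate in \cite{QGGU} involves a spectral gap, and the one in \cite{EL} involves the Friedrichs angle between spaces of potentials, of which $\arccos\varrho$ is an instance. Both lose a factor that is exponential in a sup-norm bound on the iterates, so they give nothing for unbounded potentials. A recent preprint of He \cite{He} studies global convergence for finite matrices by way of spectral gaps and vertex expansion; we claim no priority for the matrix case of our results. The failure of exponential convergence for matrices without an exact scaling is in \cite{Ach}; see \cite{Wang} for the sharp rate in that case.

To our knowledge, the contraction of the functional \eqref{eq:W} and the resulting characterization are new. The estimates of the gap in Section \ref{sec:density} use two standard tools. One is the formula for the gradient of a conditional expectation as a covariance, which is common in this subject \cite{CDV,CCGT}. The other is Maz'ya's capacity method \cite[Chapter 8]{BGL}.

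\subsection{Notation and Terminology}

A sequence \emph{decays exponentially} if it is at most $Ce^{-an}$ for some $C,a>0$. Norms $\|\cdot\|_q$ are taken under $\hpi$, and $\|\cdot\|_{\TV}$ is the $L^1$ distance between densities.

A probability measure $\mu$ on $\R^d$ satisfies the Poincar\'e inequality $\mathrm P(C)$, respectively the logarithmic Sobolev inequality $\mathrm{LS}(C)$, if for all bounded $C^1$ functions $F$
\[
\Var_\mu F\le C\int|\nabla F|^2d\mu,\qquad\text{respectively}\qquad
\Ent_\mu F^2\le2C\int|\nabla F|^2d\mu.
\]
It is \emph{sub-Gaussian} if $e^{\beta|x|^2}$ is integrable for some $\beta>0$. Recall that $\mathrm P(C)$ implies that all moments are finite, and that $\mathrm{LS}(C)$ implies that $\mu$ is sub-Gaussian \cite{BGL}.

\section{The Rate of Convergence}\label{sec:general}

Assumption (S) is in force throughout this section.

\subsection{Preliminaries of the Iteration}

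We have $\pi_n=D_n\hpi$ with $D_n:=e^{-w_n-w_{n+1}}$. The marginal constraint on $\pi_n$ says that $\E_{n+1}D_n=1$. Hence
\begin{equation}\label{eq:rec}
e^{w_{n+1}}=\E_{n+1}e^{-w_n},\qquad e^{w_{n+2}}=e^{w_n}\,\E_nD_n .
\end{equation}
If $w_n$ and $w_{n+1}$ are finite a.s., then $\E D_n=1$ and $D_n>0$, so $w_{n+2}$ is finite a.s. Thus the algorithm is well defined for every admissible starting function.

Fix $\delta\in(0,1]$ and set
\[
U_n:=e^{\delta w_n/2},\qquad V_n:=e^{-\delta w_{n+1}/2}=1/U_{n+1}.
\]
Then $U_n$ is a function of $Z_n$, $V_n$ is a function of $Z_{n+1}$, $M_n=\E U_n^2$, and $V_n^2=U_n^2D_n^\delta$. The next lemma is the main observation of the paper.

\begin{lem}\label{lem:key}
Suppose that $M_n<\infty$. Then $g_n:=\E[U_n^2(1-D_n)]/M_n$ is well defined, lies in $[0,1]$, and satisfies
\begin{gather}
M_{n+2}\le(1-\delta g_n)M_n,\label{eq:k1}\\
(1-g_n)M_n\le\E V_n^2\le M_n,\label{eq:k2}\\
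\E(U_n-V_n)^2\le g_nM_n.\label{eq:k3}
\end{gather}
\end{lem}

\begin{proof}
We drop the index from $U,V,D$. Since $\E_{n+1}D=1$, we may apply Jensen's inequality with the weight $D$ to the concave function $t^\delta$:
\[
\E_{n+1}[DU^2]\le\big(\E_{n+1}[De^{w_n}]\big)^\delta=V^2 .
\]
By \eqref{eq:rec} and the convexity of $t^{-\delta}$,
\[
V^2=(\E_{n+1}e^{-w_n})^{-\delta}\le\E_{n+1}U^2 .
\]
So $0\le\E[DU^2]\le\E V^2\le M_n$. This gives $g_n\in[0,1]$ and \eqref{eq:k2}.

Next, \eqref{eq:rec} and the inequality $t^\delta\le1+\delta(t-1)$ give
\[
M_{n+2}=\E\big[U^2(\E_nD)^\delta\big]\le M_n+\delta\,\E[U^2(D-1)],
\]
which is \eqref{eq:k1}.

Finally, $\E[V^2(D-1)]=0$ because $V$ is a function of $Z_{n+1}$. Therefore
\[
g_nM_n=\E\big[(V^2-U^2)(D-1)\big]=\E\big[U^2(D^\delta-1)(D-1)\big].
\]
The numbers $D^\delta-1$ and $D-1$ have the same sign, and each is at least $|D^{\delta/2}-1|$ in absolute value. So the last expression is at least $\E[U^2(D^{\delta/2}-1)^2]=\E(V-U)^2$.
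\end{proof}

\subsection{The Contraction Theorem}

\begin{thm}\label{thm:main}
Suppose that \textup{(S)} holds and that $u_0$ is $\delta$-admissible. Then, for all $n\ge0$,
\begin{equation}\label{eq:contr}
0\le W_{n+2}-1\le\Big(1-\frac{\delta\lambda}{4}\Big)(W_n-1),
\end{equation}
and
\begin{equation}\label{eq:KL}
\KL{\hpi}{\pi_n}\le\frac1\delta\log W_n\le\frac{W_0-1}{\delta}\Big(1-\frac{\delta\lambda}{4}\Big)^{\lfloor n/2\rfloor}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:k1}, all the $M_n$ are finite and $W_{n+1}\le W_n$. By \eqref{eq:k2} and the Cauchy--Schwarz inequality, $W_n\ge\E V_n^2\,\E V_n^{-2}\ge1$. This proves \eqref{eq:contr} when $\lambda=0$, so assume that $\lambda>0$.

For nonzero $U,V\in L^2(\hpi)$, let $\sin(U,V)\ge0$ be the sine of the angle between them:
\[
\sin^2(U,V)=1-\frac{(\E UV)^2}{\E U^2\,\E V^2}=\min_{t\in\R}\frac{\E(U-tV)^2}{\E U^2}.
\]
It is the operator norm of the difference of the orthogonal projections onto $\R U$ and $\R V$, so it satisfies the triangle inequality. If $U$ is a function of one coordinate and $V$ of the other, then \eqref{eq:gap} gives $\E(U-tV)^2\ge\lambda\Var U$ for every $t$. By symmetry,
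\[
\sin^2(U,V)\ge\lambda\max\big\{\sin^2(U,1),\ \sin^2(V,1)\big\}.
\]

By \eqref{eq:k3}, $g_n\ge\sin^2(U_n,V_n)$. We use this at steps $n$ and $n+1$, recalling that $U_{n+1}=1/V_n$:
\[
g_n\ge\lambda\sin^2(V_n,1),\qquad g_{n+1}\ge\lambda\sin^2(1/V_n,1).
\]
The triangle inequality now yields
\[
1-\frac1{\E V_n^2\;M_{n+1}}=\sin^2(V_n,1/V_n)\le\frac2\lambda(g_n+g_{n+1}).
\]
Together with the lower bound in \eqref{eq:k2}, this gives
\begin{equation}\label{eq:PL}
\begin{aligned}
1-\frac1{W_n}&=1-\frac{\E V_n^2}{M_n}\big(1-\sin^2(V_n,1/V_n)\big)\\
&\le g_n+\sin^2(V_n,1/V_n)\le\frac3\lambda(g_n+g_{n+1}).
\end{aligned}
\end{equation}

Put $t:=\frac{\delta\lambda}3(1-1/W_n)\in[0,\frac13]$, so that $\delta(g_n+g_{n+1})\ge t$. By \eqref{eq:k1} and the arithmetic--geometric mean inequality,
\[
W_{n+2}\le W_n(1-\delta g_n)(1-\delta g_{n+1})\le W_n\Big(1-\frac t2\Big)^2\le W_n\Big(1-\frac{11}{12}t\Big).
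\]
The right-hand side equals $W_n-\frac{11}{36}\delta\lambda(W_n-1)$, and \eqref{eq:contr} follows.

The positive parts of $w_n$ and $w_{n+1}$ are integrable. So Jensen's inequality gives $\KL{\hpi}{\pi_n}=\E w_n+\E w_{n+1}\le\delta^{-1}\log W_n$. The last bound in \eqref{eq:KL} follows from \eqref{eq:contr} and $W_1\le W_0$.
\end{proof}

We record two cases in which $W_0$ can be bounded explicitly.

\begin{cor}\label{cor:explicit}
\begin{enumerate}
\item If $w_0$ has oscillation $\Omega<\infty$ and $\lambda>0$, then $\KL{\hpi}{\pi_n}\le\eta$ for all
\[
n\ge1+\frac8\lambda\Big(\Omega+\log\frac1\eta\Big).
\]
\item Let the two spaces be Polish, and let $K=e^{-c}\rho_0\otimes\rho_T$ with $c\ge0$ measurable. Suppose that $J:=\int e^{\delta c}\,d(\rho_0\otimes\rho_T)<\infty$ for some $\delta\in(0,1]$. Then \textup{(S)} holds and, for $u_0=0$,
\[
\KL{\hpi}{\pi_n}\le\frac{J^2-1}\delta\Big(1-\frac{\delta\lambda}4\Big)^{\lfloor n/2\rfloor}.
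\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $\delta=1$. By \eqref{eq:rec}, $W_0=\E e^{w_0}\,\E e^{-w_0}\le e^\Omega$.

(2) Since $c$ is integrable, (S) holds with integrable $\hu_0,\hu_1$ \cite[Theorem 4.2]{Nutz}. We have
\[
\E\hu_0+\E\hu_1=\KL{\hpi}{\rho_0\otimes\rho_T}+\E c\ge0.
\]
Jensen's inequality, applied to $e^{-\hu_0}=\int e^{\hu_1-c}d\rho_T$, gives $\hu_0\le\int c\,d\rho_T-\E\hu_1$. Hence $\E e^{\delta\hu_0}\le Je^{-\delta\E\hu_1}$, and likewise with the indices exchanged. Now $w_0=\hu_0$, and $w_1\le\hu_1$ because $u_1\ge0$. So $W_0\le J^2$.
\end{proof}

\noindent\textbf{Remark.} In (1), the size of the initial error enters the number of steps additively. It does not affect the rate.

\subsection{Necessity of the Gap}

Let $e_n$ be the supremum of $\KL{\hpi}{\pi_n}$ over all starting functions with $\|w_0\|_\infty\le1$.

\begin{thm}\label{thm:converse}
Suppose that \textup{(S)} and \textup{(I)} hold. Then
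\begin{equation}\label{eq:twosided}
(1-\lambda)^2\le\liminf_{n\to\infty}e_n^{1/n}\le\limsup_{n\to\infty}e_n^{1/n}\le(1-\lambda/4)^{1/2}.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item $\lambda>0$;
\item $\KL{\hpi}{\pi_n}$ decays exponentially for every admissible starting function;
\item $\|\pi_n-\hpi\|_{\TV}$ decays exponentially for every starting function with bounded $w_0$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the constants may depend on the starting function.
\end{thm}

\begin{proof}
The upper bound in \eqref{eq:twosided} and the implication (1)$\Rightarrow$(2) follow from Theorem \ref{thm:main}. Pinsker's inequality gives (2)$\Rightarrow$(3).

\emph{The linearized iteration.} The operator $H:=\E_0\E_1$ on $L^2(\rho_0)$ is self-adjoint, with $0\le H\le1$. By (I), its only fixed vectors are the constants. Let $h$ be a function of $Z_0$ with $\|h\|_\infty\le1$, and set
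\[
h_0:=h,\qquad h_{n+1}:=\E_{n+1}h_n,\qquad d_n:=\|h_n-h_{n+1}\|_2\le1.
\]
Then $\|h_n\|_2^2=\langle h,H^nh\rangle$. If $\varsigma_h$ denotes the spectral measure of $h$, it follows that
\[
d_n^2=\int t^n(1-t)\,\varsigma_h(dt).
\]
So $d_n^{2/n}\to t_h$, where $t_h$ is the top of the support of the restriction of $\varsigma_h$ to $[0,1)$, and $t_h=0$ if this restriction vanishes. Bounded functions are dense in $L^2(\rho_0)$, so $\sup_ht_h=1-\lambda$. We write $s_n:=w_n+w_{n+1}=-\log D_n$.

\emph{The lower bound in \eqref{eq:twosided}.} Take $w_0=\eta h$ with $0\le\eta\le1$. By \eqref{eq:rec}, $\|w_n\|_\infty\le\eta$ for all $n$. Hoeffding's lemma gives $|w_{n+1}+\E_{n+1}w_n|\le\eta^2/2$, and by induction
\[
\|w_n-(-1)^n\eta h_n\|_\infty\le n\eta^2/2 .
\]
Hence $\|s_n\|_2\ge\eta d_n-(n+1)\eta^2$. For a given $n$, choose $\eta=d_n/(2n+2)$; then $\|s_n\|_2\ge d_n^2/(4n+4)$. Since $|s_n|\le2$,
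\[
\KL{\hpi}{\pi_n}=\E\big[e^{-s_n}-1+s_n\big]\ge\frac{e^{-2}}2\cdot\frac{d_n^4}{(4n+4)^2}.
\]
Thus $\liminf e_n^{1/n}\ge t_h^2$, and we take the supremum over $h$.

\emph{Proof of \textup{(3)}$\Rightarrow$\textup{(1)}.} Suppose that (3) holds and $\lambda=0$. For each $k$, the spectral projection of $H$ on $(1-1/k,1)$ is nonzero. Its kernel in $L^\infty(\rho_0)$ is therefore a closed proper subspace. By Baire's theorem, some $h$ with $\|h\|_\infty\le1$ lies in none of these kernels, so that $t_h=1$.

We run \eqref{eq:rec} from $w_0(z)=zh$ for \emph{complex} $z$ with $|z|<1$, using the principal logarithm. The sector $\{|\arg\zeta|\le1\}$ is convex, and $\operatorname{Re}\zeta\ge|\zeta|\cos1>|\zeta|/e$ for nonzero $\zeta$ in it. By induction, each $w_n(z)$ is a holomorphic $L^\infty$-valued function with
\[
|\operatorname{Im}w_n(z)|\le1,\qquad|\operatorname{Re}w_n(z)|\le n+1 .
\]
In particular $\|s_n(z)\|_2\le2n+5$. Differentiating \eqref{eq:rec} at $z=0$ gives $\|s_n'(0)\|_2=d_n$.

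For real $z$ we have $|s_n(z)|\le2$, so $\|s_n(z)\|_2^2\le C\|\pi_n-\hpi\|_{\TV}$. By (3), the closed sets
\[
\big\{z\in[\tfrac12,\tfrac34]:\ \|s_n(z)\|_2\le ke^{-n/k}\text{ for all }n\big\},\qquad k=1,2,\dots,
\]
cover $[\frac12,\frac34]$. By Baire's theorem again, one of them contains a nondegenerate closed interval $\mathcal I$.

Let $\varpi$ be the harmonic measure of $\mathcal I$ in the slit disc $\{|z|<1\}\setminus\mathcal I$. The function $\log\|s_n(z)\|_2$ is subharmonic, so the maximum principle, in the form of the two-constants theorem \cite{Ran}, gives
\[
\|s_n(z)\|_2\le k(2n+5)\,e^{-\varpi(z)n/k}.
\]
On the circle $|z|=\frac14$, the function $\varpi$ has a positive minimum. By Cauchy's estimate, $d_n$ decays exponentially. This contradicts $t_h=1$.
\end{proof}

\section{Under the Presence of a Transition Density Function}\label{sec:density}

We return to $\R^d\times\cS$ and to the measure \eqref{eq:K}. Let $\cS_0$ and $\cS_T$ be the sets of regimes charged by $\rho_0$ and $\rho_T$. Write $m_i$, $m'_j$ for their masses, and $\mu_i$, $\mu'_j$ for the conditional laws of the position. The targets need not have densities.

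\medskip
\noindent\textbf{Assumption (D).} There are a set $\Gamma\subseteq\cS_0\times\cS_T$, constants $A\ge1$ and $a>0$, and a profile $\omega(r)=(1+r)^{-a}$ or $\omega(r)=e^{-ar^2}$, such that
\[
A^{-1}\omega(|x-y|)\le p_{ij}(x,y)\le A\quad\text{for }(i,j)\in\Gamma,
\]
and $p_{ij}=0$ for the other pairs in $\cS_0\times\cS_T$. The bipartite graph on $\cS_0\sqcup\cS_T$ with edge set $\Gamma$ is connected.
\medskip

If the graph is not connected, the algorithm runs independently on its components.

\medskip
\noindent\textbf{Assumption (T).} One of the following holds, where $(i,j)$ ranges over $\Gamma$.
\begin{itemize}
\item[\textbf{(T1)}] The profile is polynomial, and $p_{ij}(x,y)\le A\,\omega(|x-y|)$. Each $\mu_i$ satisfies a Poincar\'e inequality, and $\rho_T$ has a finite moment of some positive order.
\item[\textbf{(T2)}] The profile is Gaussian, and there are $C^1$ functions $c_{ij}$ with
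\[
A^{-1}\le p_{ij}e^{c_{ij}}\le A,\qquad|\nabla_xc_{ij}(x,y)|\le A(1+|x|+|y|).
\]
Each $\mu_i$ satisfies a logarithmic Sobolev inequality, and $\rho_T$ is sub-Gaussian.
\item[\textbf{(T3)}] For every $r>0$, the function $\omega(|x|+r)^{-2}$ is integrable under $\rho_0$ and $\rho_T$.
\end{itemize}
\medskip

Condition (T3) is a light-tail condition in the spirit of \cite{Eck,ADM}; we include it because it asks least of the kernel. In all three cases there is a $\delta\in(0,1]$ such that
\begin{equation}\label{eq:moment}
\int\omega(|x|+r)^{-\delta}\,d(\rho_0+\rho_T)<\infty\quad\text{for every }r>0.
\end{equation}
The last condition concerns only the regime masses.

\medskip
\noindent\textbf{Condition (F).} There is a nonnegative matrix $(\theta_{ij})$ with row sums $m_i$ and column sums $m_j'$ whose positive entries are exactly those in $\Gamma$.
\medskip

It holds automatically when $\Gamma=\cS_0\times\cS_T$.

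\subsection{The Schr\"odinger Potentials}

\begin{lem}\label{lem:pot}
Suppose that \textup{(D)}, \textup{(F)} and \eqref{eq:moment} hold. Then \textup{(S)} and \textup{(I)} hold, and there are $C,r>0$ such that, almost everywhere,
\begin{equation}\label{eq:potbound}
e^{\hu_0(x,i)}\le\frac C{\omega(|x|+r)},\qquad e^{\hu_1(y,j)}\le\frac C{\omega(|y|+r)}.
\end{equation}
Every bounded $u_0$ is $\delta$-admissible.
\end{lem}

\begin{proof}
The measure $K$ is finite. The coupling $\sum\theta_{ij}\,\mu_i\otimes\mu'_j$ is equivalent to $K$, and it has finite entropy relative to $K$ by \eqref{eq:moment}. We use three facts from Csisz\'ar \cite[Theorems 2.1, 2.2 and 3.1]{Csi}. An entropy-minimizing coupling $\hpi$ exists. Every coupling of finite entropy is absolutely continuous with respect to it, so here $\hpi\sim K$. Finally, $\log(d\hpi/dK)$ is a limit in $L^1(\hpi)$ of sums $f_k(\bx)+f'_k(\by)$. Along a subsequence, the convergence holds $K$-a.e.

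To split the limit we argue as in \cite{RT}. By Fubini's theorem, choose a point $\bx_i$ in each initial regime and a point $\by_j$ in each terminal regime with the following property. For every $(i,j)\in\Gamma$, the sums converge to a finite limit at $(\bx_i,\by_j)$, at $(\bx_i,\by)$ for $\mu'_j$-a.e.\ $\by$, and at $(\bx,\by_j)$ for $\mu_i$-a.e.\ $\bx$. Normalize $f_k$ to vanish at one of the $\bx_i$. Since the graph is connected, all the sequences $f_k(\bx_i)$ and $f'_k(\by_j)$ converge. Hence $f_k$ and $f'_k$ converge a.e., and (S) follows.

Suppose that a function of $Z_0$ equals a function of $Z_1$ a.s. By Fubini's theorem, both are constant in each regime, with equal values along the edges of $\Gamma$. This proves (I).

Choose $r$ so that $\{|y|\le r,\ \hu_1\ge-r\}$ has positive measure in every terminal regime. Restricting the integral $e^{-\hu_0}=\int p\,e^{\hu_1}d\rho_T$ to this set gives the first bound in \eqref{eq:potbound}. The second is proved in the same way. If $u_0$ is bounded, then $u_1$ is bounded below, because $p\le A$. So $w_0\le\hu_0+C'$ and $w_1\le\hu_1+C'$, and $W_0<\infty$ by \eqref{eq:moment}.
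\end{proof}

\subsection{Lower Bounds for the Gap}

The next lemma transfers a functional inequality from one marginal to the coupling. It assumes nothing about the potentials, which are absorbed into the measure $\mathfrak m$.

\begin{lem}\label{lem:gap}
Let $\pi(dx,d\by)=\mu(dx)\pi_x(d\by)$ be a probability measure on $\R^d\times(\R^d\times\cS)$, where $\pi_x(d\by)\propto q(x,\by)\,\mathfrak m(d\by)$ for some measure $\mathfrak m$. Suppose that
\[
A^{-1}\le qe^{c}\le A,\qquad|\nabla_xc(x,\by)|\le G(x,|y|),
\]
where $c$ is $C^1$ and $G$ is nondecreasing in its second argument. For $C,\ell>0$, put $\Theta:=A^4(1+C\ell^2)$.
\begin{enumerate}
\item If $\mu$ satisfies $\mathrm P(C)$ and $G\equiv\ell$, then $\lambda(\pi)\ge1/(2\Theta)$.
\item If $\mu$ satisfies $\mathrm{LS}(C)$ and $\int e^{G^2/\ell^2}d\pi\le2$, then
\[
\lambda(\pi)\ge\frac{c_0}{\Theta\log(1+\Theta)},
\]
where $c_0>0$ is a universal constant.
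\end{enumerate}
\end{lem}

\begin{proof}
For a bounded function $f$ of $\by$, set
\[
v(x):=\Var_{\pi_x}f,\qquad\cE(f):=\int v\,d\mu,\qquad g(x):=\int G^2d\pi_x .
\]
We must bound $\Var_\pi f$ by a multiple of $\cE(f)$.

\emph{Step 1: smoothing.} Let $\widetilde\pi_x\propto e^{-c(x,\cdot)}\mathfrak m$ and $F(x):=\int f\,d\widetilde\pi_x$. For $\mu$-a.e.\ $x$, each of $\pi_x$ and $\widetilde\pi_x$ is at most $A^2$ times the other. Thus $\Var_{\widetilde\pi_x}f\le A^2v(x)$ and
\begin{equation}\label{eq:approx}
\int(f-F)^2d\pi\le A^4\cE(f).
\end{equation}

Since $c$ is continuous, $\mathfrak m$ is finite on bounded sets. For large $k$, let $\widetilde\pi^k_x$ be the normalized restriction of $e^{-c(x,\cdot)}\mathfrak m$ to $\{|y|\le k\}$, and let $F_k(x):=\int f\,d\widetilde\pi_x^k$. This is a bounded $C^1$ function on $\R^d$, and $-\nabla F_k$ is the covariance of $f$ and $\nabla_xc$ under $\widetilde\pi^k_x$. Conditioning on $\{|y|\le k\}$ does not increase the mean of $G^2$, so
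\[
|\nabla F_k(x)|^2\le A^2g(x)\Var_{\widetilde\pi^k_x}f\quad\text{for $\mu$-a.e. }x.
\]
In both cases of the lemma, $g$ is integrable. By dominated convergence,
\begin{equation}\label{eq:grad}
F_k\to F\quad\mu\text{-a.e.},\qquad\limsup_k\int|\nabla F_k|^2d\mu\le A^4\int vg\,d\mu .
\end{equation}
In case (1), this gives $\Var_\mu F\le CA^4\ell^2\cE(f)$. With \eqref{eq:approx} we get $\Var_\pi f\le2\Theta\,\cE(f)$, as claimed.

\emph{Step 2: a capacity bound in case \textup{(2)}.} Suppose that $0\le f\le1$, that $\pi(f=0)\ge\frac12$, and that $m:=\pi(f=1)>0$. Write $\cE(f)=sm$. We claim that
\begin{equation}\label{eq:cap}
s\ge\kappa:=\frac{c_1}{\Theta\log(1+\Theta)}
\end{equation}
for a universal $c_1>0$. We may assume that $A^4s<1/64$. By \eqref{eq:approx}, we then have $\pi(|f-F|>\frac14)<m/4$. Therefore
\[
\alpha:=\mu(F\ge\tfrac34)\ge\tfrac34m,\qquad\mu(F\le\tfrac14)\ge\tfrac38 .
\]

Let $\chi:[0,1]\to[0,1]$ be $C^1$, with $\chi=0$ on $[0,\frac14]$, $\chi=1$ on $[\frac34,1]$ and $|\chi'|\le3$. Recall that
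\[
\Ent_\mu\phi=\sup\Big\{\int\phi\,\zeta\,d\mu:\ \int e^\zeta d\mu\le1\Big\}.
\]
Take $\zeta=\log(1+\frac3{8\alpha})$ on $\{F\ge\frac34\}$, $\zeta=-\infty$ on $\{F\le\frac14\}$, and $\zeta=0$ elsewhere. Since $\alpha\log(1+\frac3{8\alpha})$ increases with $\alpha$, we obtain
\[
\Ent_\mu\chi(F)^2\ge\tfrac34m\log\big(1+\tfrac1{2m}\big).
\]
On the other hand, $\mathrm{LS}(C)$ applied to $\chi(F_k)$, together with \eqref{eq:grad}, gives
\[
\Ent_\mu\chi(F)^2\le18CA^4\int vg\,d\mu .
\]
In particular $s>0$. Jensen's inequality gives $\int e^{g/\ell^2}d\mu\le2$. As $0\le v\le1$, the same variational formula yields
\[
\ell^{-2}\int vg\,d\mu\le\Ent_\mu v+\cE(f)\log2\le sm\log\frac2{sm}.
\]

Because $m\le\frac12$, we have $\log\frac2{sm}\le(2+\log_2\frac1s)\log(1+\frac1{2m})$. Combining these estimates, we find
\[
s\Big(2+\log_2\frac1s\Big)\ge\frac1{24\Theta},
\]
which implies \eqref{eq:cap}.

\emph{Step 3: dyadic decomposition.} Let $f$ be bounded with median $0$. For $k\in\mathbb Z$, put $f_{\pm,k}:=\min\{(f_\pm-2^k)_+,2^k\}$. Then
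\[
|f(\by)-f(\by')|=\sum_{\pm,k}|f_{\pm,k}(\by)-f_{\pm,k}(\by')| .
\]
Since $\cE(f)=\frac12\iiint(f(\by)-f(\by'))^2\,\pi_x(d\by)\pi_x(d\by')\mu(dx)$, applying \eqref{eq:cap} to each $2^{-k}f_{\pm,k}$ gives
\[
\cE(f)\ge\sum_{\pm,k}\cE(f_{\pm,k})\ge\kappa\sum_{\pm,k}4^k\,\pi(f_\pm\ge2^{k+1})\ge\frac\kappa{16}\int f^2d\pi .\qedhere
\]
\end{proof}

\subsection{The Fortet--Sinkhorn Algorithm}

\begin{thm}\label{thm:RS}
Suppose that \textup{(D)} and \textup{(T)} hold, and let $u_0$ be bounded.
\begin{enumerate}
\item If \textup{(F)} holds, then the Schr\"odinger system has a solution, its gap $\lambda$ is positive, and for $\delta$ as in \eqref{eq:moment},
\[
\KL{\hpi}{\pi_n}\le C(1-\delta\lambda/4)^{n/2}.
\]
\item If \textup{(F)} fails, then $\sum_n\|\pi_{n+1}-\pi_n\|_{\TV}=\infty$. In particular, $\pi_n$ does not converge exponentially in total variation to any limit.
\end{enumerate}
\end{thm}

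\begin{proof}
(1) By Lemma \ref{lem:pot} and Theorem \ref{thm:main}, it remains to show that $\lambda>0$.

Under (T3), the bounds \eqref{eq:potbound} give
\[
\int\Big(\frac{d\hpi}{d(\rho_0\otimes\rho_T)}\Big)^2d(\rho_0\otimes\rho_T)=\E\big[p\,e^{\hu_0+\hu_1}\big]\le A\,\|e^{\hu_0}\|_2\,\|e^{\hu_1}\|_2<\infty .
\]
So the conditional expectation from $L^2(\rho_0)$ to $L^2(\rho_T)$ is Hilbert--Schmidt, and $H=\E_0\E_1$ is compact. By (I), $1$ is a simple eigenvalue of $H$. Hence $\lambda>0$.

Under (T1) or (T2), let $\hpi^i$ be $\hpi$ conditioned on $\Lambda_0=i$. We apply Lemma \ref{lem:gap} to $\hpi^i$, with $q=p$ and with $\mathfrak m$ the restriction of $e^{\hu_1}\rho_T$ to the regimes adjacent to $i$. Under (T1), take $c=\frac a2\log(1+|x-y|^2)$ and $G\equiv a/2$, enlarging $A$ if necessary. Under (T2), take $c=c_{ij}$ and $G=A(1+|x|+|y|)$; both marginals of $\hpi^i$ are sub-Gaussian, so a suitable $\ell$ exists. In either case $\lambda':=\min_i\lambda(\hpi^i)>0$.

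The joint law of $(\Lambda_0,Z_1)$ has a positive gap $\lambda''$, because functions of $\Lambda_0$ form a finite-dimensional space and (I) holds. For a square-integrable function $f$ of $Z_1$,
\[
\E\Var(f\mid Z_0)\ge\lambda'\,\E\Var(f\mid\Lambda_0)\ge\lambda'\lambda''\Var f .
\]
Thus $\lambda\ge\lambda'\lambda''>0$.

(2) The iteration is well defined without (F). Indeed, every regime has a neighbour in $\Gamma$, $u_1$ is finite, and each $\pi_n$ is a probability measure. The $Z_n$-marginal of $\pi_n$ has density $r_n:=e^{u_n-u_{n+2}}$ with respect to its target, and $\|\pi_{n+1}-\pi_n\|_{\TV}$ is the $L^1$ norm of $r_n-1$ under that target.

Suppose that these norms are summable. Then $\sum_k|r_{2k}-1|$ and $\sum_k|r_{2k+1}-1|$ are finite a.e., so $u_{2k}$ and $u_{2k+1}$ converge a.e.\ to finite limits. The total variation limit of $\pi_n$ is then a coupling of $\rho_0$ and $\rho_T$ that is equivalent to $K$. The joint law of its two regimes satisfies (F).
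\end{proof}

For a single Brownian regime the constants are explicit.

\begin{cor}\label{cor:BM}
Let $p(x,y)=e^{-|x-y|^2/(2\varepsilon)}$ on $\R^d$, with any $\varepsilon>0$. Suppose that $\rho_0$ satisfies $\mathrm{LS}(C)$ and that $\rho_T$ is sub-Gaussian. Choose $\tau_1,\tau_2$ with
\[
\int e^{|y|^2/\tau_1^2}d\rho_T\le2,\qquad\iint e^{|x-y|^2/\tau_2^2}d\rho_0\,d\rho_T\le2,
\]
and put $\Theta:=1+C\tau_1^2/\varepsilon^2$ and $\delta:=\min\{1,2\varepsilon/\tau_2^2\}$. Then, for $u_0=0$,
\[
\KL{\hpi}{\pi_n}\le\frac3\delta\Big(1-\frac{c_0\,\delta}{4\Theta\log(1+\Theta)}\Big)^{\lfloor n/2\rfloor}.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:gap}(2) with $q=e^{-c}$, $c=-x\cdot y/\varepsilon$, $A=1$, $G=|y|/\varepsilon$ and $\ell=\tau_1/\varepsilon$. Then use Corollary \ref{cor:explicit}(2), in which $J\le2$.
\end{proof}

\noindent\textbf{Remark.} Neither target is required to be smooth or log-concave in any sense, and $\rho_T$ may be discrete. For the more regular marginals treated in \cite{CCGT}, the rates obtained there depend better on $\varepsilon$.

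\subsection{Regime-Switching Jump Diffusions}

We now check the kernel assumptions for two families of generators \eqref{eq:gen}. We take $b$, $\sigma$ and $Q$ to be bounded, and $|\gamma|\le C(1\wedge|z|)$ locally in $x$ for $|z|\le1$. By the \emph{frozen process} in regime $i$ we mean the jump diffusion obtained by deleting the last sum in \eqref{eq:gen}.

\begin{prop}\label{prop:kernels}
\begin{enumerate}
\item Suppose that $b$, $\sigma$, $\gamma$, $Q$ and $\psi_{ij}(t,x)-x$ do not depend on $x$, and that $\sigma\sigma^\top\ge a_0I$ for some $a_0>0$. Then each $p_{ij}$ either vanishes or satisfies the kernel bounds in \textup{(D)} and \textup{(T2)}.
\item Suppose that $\psi_{ij}(t,x)=x$, and that each $Q_{ij}$ with $i\ne j$ either vanishes identically or lies between two positive constants. Suppose also that the frozen processes have transition densities $q_i$ with
\[
A_0^{-1}k^-_{s-t}(y-x)\le q_i(t,x,s,y)\le A_0\,k^+_{s-t}(y-x),\qquad0\le t<s\le T,
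\]
where $k^\pm$ are convolution semigroups of probability densities. Then each $p_{ij}$ either vanishes or has a version satisfying
\[
A^{-1}k^-_T(y-x)\le p_{ij}(x,y)\le A\,k_T^+(y-x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given the regime path and the jumps, $X_T-X_0$ is Gaussian with covariance at least $sI$, where $s=a_0T$. Its conditional law does not depend on $X_0$. Hence, with $z=y-x$,
\[
p_{ij}(x,y)=(2\pi s)^{-d/2}\int e^{-|z-v|^2/(2s)}\,n_{ij}(dv)
\]
for a sub-probability measure $n_{ij}$. If $n_{ij}\ne0$, restricting it to a large ball gives $p_{ij}\ge C^{-1}e^{-|z|^2/s}$.

For the gradient we argue as in \cite{PW}. Let $n^z$ be the probability measure proportional to $e^{-|z-v|^2/(2s)}n_{ij}(dv)$. By Jensen's inequality,
\[
\int\frac{|z-v|^2}{2s}\,dn^z\le\log\int e^{|z-v|^2/(2s)}\,dn^z\le C'+\frac{|z|^2}s .
\]
Since $\nabla_x\log p_{ij}=s^{-1}\int(z-v)\,dn^z$, we may take $c_{ij}=-\log p_{ij}$.

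(2) Let $\overline Q$ bound the total switching rate, and let $\underline Q>0$ be a lower bound for the nonzero rates. Decompose the law of $(X_T,\Lambda_T)$ according to the switching times and the regimes visited. Between switches at times $t$ and $s$, the kernel is that of a frozen process killed at a rate at most $\overline Q$. It therefore lies between $e^{-\overline Q(s-t)}q_i$ and $q_i$.

By the semigroup property, the paths with $n$ switches contribute at most
\[
A_0^{n+1}\frac{(\overline QT)^n}{n!}\,k^+_T(y-x),
\]
and this is summable in $n$. If $j$ can be reached from $i$ in $n\ge0$ switches, one such chain contributes at least
\[
A_0^{-n-1}e^{-\overline QT}\frac{(\underline QT)^n}{n!}\,k_T^-(y-x).
\]
If $j$ cannot be reached from $i$, then $p_{ij}=0$.
\end{proof}

\noindent\textbf{Remark.} In (2), the coefficients and the switching rates may all depend on the position. Bounds of the required form are established in \cite{CZ,CHXZ} for classes of $\alpha$-stable-like operators and of diffusions with such jumps. There $k^\pm_T(z)$ is comparable to $(1+|z|)^{-d-\alpha}$, so Theorem \ref{thm:RS} applies with (T1) or (T3). For uniformly elliptic diffusions with Gaussian heat kernel bounds, it applies with (T3).

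\section{An Example: Bridges with Killing}\label{sec:killing}

In the unbalanced SBP of \cite{CGP22}, particles may be killed and sent to a coffin state $\dagger$. The terminal target prescribes the distribution of the survivors and the mass at $\dagger$. Following \cite{ZC}, we view this as a model with an active regime $1$ and a dead regime $2$.

\subsection{Brownian Motion with Killing}

Consider Brownian motion killed at a measurable rate that depends on time and position and lies between two positive constants. Then $p_{11}$ is comparable to the heat kernel, and the probability $p_{12}$ of being killed is comparable to $1$. Identify $\dagger$ with the origin of regime $2$. Then (D) and the kernel bounds in (T2) hold, and (F) is automatic because there is only one initial regime.

By Theorem \ref{thm:RS}, the algorithm converges exponentially from every bounded starting function whenever $\rho_0$ satisfies a logarithmic Sobolev inequality and the target for the survivors is sub-Gaussian.

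\subsection{Sharpness of the Rate}

Now suppose that the particles do not move. Fix $\lambda\in(0,1)$, and let $\rho_0$ be a non-degenerate law on $[0,\infty)$ with finite mean $\bar x$. Under $K=\hpi$, let $Z_1=\dagger$ with probability $\lambda$, independently of $Z_0$, and let $Z_1=Z_0$ otherwise. For a function $h$ of $Z_0$ we have
\[
h-\E_1h=(h-\E h)\mathbf 1_{\{Z_1=\dagger\}},
\]
so the gap is exactly $\lambda$.

\begin{prop}\label{prop:sharp}
In this model, the algorithm started with $w_0(x)=x$ satisfies
\[
\KL{\hpi}{\pi_{2k}}\ge\frac\lambda6\,\rho_0\Big(x\ge\bar x+\log2+k\log\frac1{1-\lambda}\Big).
\]
\end{prop}

\begin{proof}
Put $t_k:=1/\E e^{-w_{2k}}$. By \eqref{eq:rec}, $w_{2k+1}(x)=-w_{2k}(x)$ and $w_{2k+1}(\dagger)=-\log t_k$. Hence
\[
e^{w_{2k+2}}=(1-\lambda)e^{w_{2k}}+\lambda t_k ,
\]
and in particular $e^{w_{2k}(x)}\ge(1-\lambda)^ke^x$. By Jensen's inequality,
\[
\E w_{2k+2}-\E w_{2k}=\E\log\big(1-\lambda+\lambda t_ke^{-w_{2k}}\big)\le0 ,
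\]
and so $t_k\le e^{\E w_{2k}}\le e^{\bar x}$. On the event $\{Z_0=x,\ Z_1=\dagger\}$, we therefore have
\[
D_{2k}=t_ke^{-w_{2k}(x)}\le e^{\bar x-x}(1-\lambda)^{-k}.
\]
Finally, $\KL{\hpi}{\pi_{2k}}=\E[D_{2k}-1-\log D_{2k}]$. The integrand is nonnegative, and it exceeds $\frac16$ where $D_{2k}\le\frac12$.
\end{proof}

Here $w_1\le0$. If $\rho_0$ is exponential with parameter $\beta\le1$, then the starting function is $\delta$-admissible for every $\delta<\beta$, while the error after $k$ sweeps is at least a constant times $(1-\lambda)^{\beta k}$. So the constant $1/4$ in Theorem \ref{thm:main} cannot be replaced by any number greater than $1$, and the product $\delta\lambda$ is the correct exponent. If $\rho_0$ has no exponential moment, the convergence is not exponential although $\lambda>0$.

\subsection{Further Questions}

Theorem \ref{thm:converse} concerns the class of all admissible starting functions. A single starting function can do better, as $u_0=\hu_0$ shows. When $\hu_0$ is unbounded, we do not know whether exponential convergence from all bounded $u_0$ already forces $\lambda>0$. We also do not know the best constant in \eqref{eq:contr}, or the best dependence on $\varepsilon$ in Corollary \ref{cor:BM}.

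In the unbalanced model of \cite{ZC}, the position at which each particle dies is prescribed too. The kernel $p_{12}$ may then be unbounded on the diagonal, and (D) fails. Section \ref{sec:general} still applies, and reduces exponential convergence from admissible starting functions to a lower bound on the gap of that bridge.

\end{document}
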